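\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\begin{document}
\title{Longer gaps between sums of two squareful numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the length $M(x)$ of the longest subinterval of $[1,x]$ free of sums of two squareful numbers satisfies
\[
M(x)\gg \frac{\ln x\,\ln\ln\ln x}{(\ln\ln x)^2}.
\]
This improves a theorem of Kalmynin and Konyagin by an unbounded factor. The main tool is a random set of primes which can be used as if the Chinese Remainder Theorem applied to it on $[1,x]$, although its product exceeds every fixed power of $x$.
\end{abstract}

\section{Introduction}

The squareful (or powerful) numbers are $0$ and the positive integers which are divisible by the square of each of their prime factors. Every positive squareful number can be written as $a^3y^2$ with $a$ squarefree, and there are $O(\sqrt x)$ of them up to $x$ (see \cite{Gol}). Let $\mathcal V$ be the set of sums of two squareful numbers. It is a union of value sets of infinitely many binary quadratic forms, and it is much denser than the set of sums of two squares. Indeed, V.~Blomer \cite{Blo} showed that
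\[
|\mathcal V\cap[1,x]|=\frac{x}{(\ln x)^{\alpha+o(1)}},\qquad \alpha=1-2^{-1/3}=0.206\ldots,
\]
and V.~Blomer and A.~Granville \cite{BlGr} determined this quantity up to a power of $\ln\ln x$.

We are interested in the length $M(x)$ of the longest subinterval of $[1,x]$ that is disjoint from $\mathcal V$. To our knowledge, the best lower bound so far is the following result of A.~Kalmynin and S.~Konyagin \cite{KK}.

\begin{theorem}[Kalmynin and Konyagin]
If $x\geq 3$, then $M(x)\gg \ln x/(\ln\ln x)^2$.
\end{theorem}

To obtain a gap of length $H$, they give each of $H$ consecutive integers about $\ln H$ prescribed prime factors of size $H^{O(1)}$. The Chinese Remainder Theorem then produces numbers of size $\exp(O(H\ln^2H))$. Since $H\ln H$ distinct primes cannot have a smaller product than $\exp(cH\ln^2 H)$, this construction cannot give more than Theorem 1. Our main result goes past this barrier.

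\begin{theorem}
For all sufficiently large $x$ we have
\[
M(x)\gg \frac{\ln x\,\ln\ln\ln x}{(\ln\ln x)^2}.
\]
Moreover, $[x,2x]$ contains an interval of this length with no elements of $\mathcal V$.
\end{theorem}

The same barrier appears in a question of Erd\H{o}s \cite[Problem 452]{Bl}, which asks for the longest interval in $[x,2x]$ on which the number $\omega(n)$ of distinct prime factors of $n$ always exceeds $\ln\ln n$. The Chinese Remainder Theorem gives the length $(1+o(1))\ln x/(\ln\ln x)^2$, and our construction improves this too.

\begin{theorem}
For all sufficiently large $x$, the interval $[x,2x]$ contains
\[
\gg \frac{\ln x\,\ln\ln\ln x}{(\ln\ln x)^2}
\]
consecutive integers $n$, each of which satisfies $\omega(n)>10\ln\ln n$.
\end{theorem}

Theorem 2 is probably still far from the truth. A Cram\'er-type heuristic suggests $M(x)=(\ln x)^{1+\alpha+o(1)}$, and we do not reach even the bound $M(x)\gg\ln x$, whose analogue for sums of two squares is known \cite{Ric,DEKKM}.

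The new idea is not to decide in advance which member of the interval a prime $p$ should divide. We only ask that $n$ have a residue of size $O(H)$ modulo $p$, and we encode this condition by a Fej\'er kernel with about $p/H$ frequencies. A product of such kernels, as in the proof of Kronecker's theorem by Bohr and Jessen \cite{BJ}, has the expected distribution on $[x,2x]$ provided that its frequencies are not abnormally close to fractions with small denominators. Lemma 1 below guarantees this for primes drawn at random from about $\ln\ln H$ widely separated ranges.

From \cite{KK} we take the use of random primes and the general scheme: the forms $a^3y^2+b^3z^2$ with small $ab$ are excluded by inert primes, and those with large $ab$ by counting solutions of congruences. Our primes are too small for Linnik's theorem, which is used there, so a few discriminants may behave badly. We count these by the large sieve and remove them by the reciprocity argument of Richards \cite{Ric}; for earlier applications of that argument to several forms at once, see \cite{MS,Zm}.

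\section{Proof of Theorem 2}

Throughout, $x$ is sufficiently large, implied constants are absolute, and $o(1)$ refers to $x\to+\infty$. We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to the nearest integer. Denominators always refer to reduced fractions. Put
\[
H=\left\lfloor \frac{\ln x\,\ln\ln\ln x}{10^6(\ln\ln x)^2}\right\rfloor,\qquad L=\ln H,\qquad G=\left\lfloor\frac{\ln L}{2}\right\rfloor,
\]
\[
k=\left\lfloor\frac{5000HL}{G}\right\rfloor,\qquad R=H^{2k}.
\]
Then $\ln R\sim 20000HL^2/\ln L\sim\frac1{50}\ln x$. In particular,
\begin{equation}\label{sizes}
x\geq R^{40}\qquad\text{and}\qquad \exp(O(HL^{3/2}))=R^{o(1)}.
\end{equation}
We will find $n\in I=(x+H,2x]$ such that none of $n-1,\ldots,n-H$ belongs to $\mathcal V$.

We need five lemmas. The first one is the key step. The sums $\theta$ in its statement can have denominators as large as $R^{G/2}$, so the trivial lower bound for $|\theta-\beta|$ is much weaker than the one we obtain.

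\begin{lemma}
There is a set $S$ of $Gk$ primes in $(HL^8,He^{\sqrt L}]$ with the following property. If
\[
\theta=\sum_{p\in S}\frac{u_p}{p},\qquad u_p\in\mathbb Z,\quad |u_p|\leq \frac pH,
\]
and $\beta$ is a rational number with denominator at most $R$, then either $\theta=\beta$ or $|\theta-\beta|\geq R^{-7}$.
\end{lemma}

\begin{proof}
For $1\leq i\leq G$ let $A_i=L^{2^{i+2}}$. Then $A_1=L^8$ and $A_1\cdots A_i=A_{i+1}L^{-8}$. Since $2^G\leq L^{0.35}$, we have $2A_G\leq e^{\sqrt L}$. We also have $5^G\leq L$.

Let $\mathcal P_i$ be the set of primes in $(HA_i,2HA_i]$. These sets are disjoint, and $|\mathcal P_i|\geq HA_i/(2L)$ by the prime number theorem. As $k\leq HL/2$, we get $k/|\mathcal P_i|\leq L^2/A_i$. Choose $k$-element subsets $S_i\subset\mathcal P_i$ uniformly and independently, and let $S$ be their union. A given set of $r$ primes lies in $S_i$ with probability at most $(k/|\mathcal P_i|)^r$. Hence for $1\leq i<G$ and any set $T$ of $k$ primes
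\begin{equation}\label{hit}
\mathbb P(T\subset S_{i+1}\cup\ldots\cup S_G)\leq (L^2/A_{i+1})^k.
\end{equation}

For $1\leq i<G$, let $E_i$ be the event that there are a sum
\[
\theta'=\sum_{p\in S_1\cup\ldots\cup S_i}\frac{u_p}{p},\qquad u_p\in\mathbb Z,\quad |u_p|\leq \frac pH,
\]
and a fraction $\beta'$ with denominator $q'\leq R^3$, such that $|\theta'-\beta'|<R^{-7}$ and $q'$ is divisible by at least $k$ primes of $S_{i+1}\cup\ldots\cup S_G$.

To estimate its probability, fix $S_1,\ldots,S_i$. The number of sums $\theta'$ is at most
\[
\prod_{l\leq i}(5A_l)^k\leq (A_{i+1}L^{-7})^k.
\]
Distinct fractions with denominators at most $R^3$ differ by at least $R^{-6}$, so each $\theta'$ admits at most one $\beta'$. Its denominator $q'\leq H^{6k}$ has at most $6k$ prime factors greater than $H$, and $k$ of them can be selected in at most $2^{6k}$ ways. By \eqref{hit},
\[
\mathbb P(E_i)\leq (A_{i+1}L^{-7})^k\cdot 2^{6k}\cdot(L^2/A_{i+1})^k=(64L^{-5})^k.
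\]
Therefore we can fix $S_1,\ldots,S_G$ so that none of the events $E_i$ occurs.

Suppose now that $0<|\theta-\beta|<R^{-7}$ for some $\theta$ and $\beta$ as in the statement. Put
\[
\theta_i=\sum_{p\in S_i}\frac{u_p}p,\qquad P_i=\prod_{p\in S_i}p\leq H^{2k}=R.
\]
For $0\leq i\leq G$ let $q_i$ be the denominator of $\beta_i=\beta-\theta_{i+1}-\ldots-\theta_G$. Then $q_G\leq R$ and $q_{i-1}\mid q_iP_i$. Also $q_0>R^7$, because $0<|\beta_0|<R^{-7}$.

Take the largest $i$ with $q_i>R^2$. Then $i<G$ and $q_i\leq q_{i+1}R\leq R^3$, which also shows that $i\geq1$. Since $q_i$ divides $q_GP_{i+1}\cdots P_G$, we have
\[
\gcd(q_i,P_{i+1}\cdots P_G)\geq q_i/q_G>R=H^{2k}.
\]
All primes of $S$ are less than $H^2$, so $q_i$ is divisible by more than $k$ primes of $S_{i+1}\cup\ldots\cup S_G$. Finally,
\[
|\theta_1+\ldots+\theta_i-\beta_i|=|\theta-\beta|<R^{-7}.
\]
Thus $E_i$ occurs, which is a contradiction.
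\end{proof}

From now on $S$ is fixed. Note that
\begin{equation}\label{S}
|S|\sim5000HL\qquad\text{and}\qquad\sum_{p\in S}\frac1p\ll L^{-7}.
\end{equation}
Let $\mathcal E$ be the set of squarefree positive integers $c\leq H^{150}$ for which
\[
\left|\sum_{p\in S}\leg{-c}{p}\right|>\frac{|S|}{100}.
\]

\begin{lemma}
We have $|\mathcal E|\leq H^{o(1)}$.
\end{lemma}

\begin{proof}
We use the large sieve inequality \cite[Theorem 7.13]{IwK}:
\[
\sum_{q\leq D}\ \sum_{\substack{\chi \bmod q\\ \chi\text{ primitive}}}\Bigl|\sum_{m\leq N}b_m\chi(m)\Bigr|^2\leq (N+D^2)\sum_{m\leq N}|b_m|^2.
\]
Let $\chi_c$ be the quadratic character of the field $\mathbb Q(\sqrt{-c})$. For distinct squarefree $c$ these are distinct primitive characters of conductor at most $4c$, and $\chi_c(p)=\leg{-c}p$ for odd $p$. Let $b_m$ be the number of ways to write $m$ as an ordered product of $300$ primes of $S$. Then $b_m\leq 300!$ and $\sum b_m=|S|^{300}$. Taking $D=4H^{150}$ and $N=(He^{\sqrt L})^{300}$, we obtain
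\[
|\mathcal E|\,(|S|/100)^{600}\ll (He^{\sqrt L})^{300}|S|^{300}.
\]
Since $|S|\geq H$, this gives $|\mathcal E|\ll e^{300\sqrt L}$.
\end{proof}

We now define the weight. Put
\[
W=4\operatorname{lcm}(1,2,\ldots,H)^2\prod_{c\in\mathcal E}c,\qquad S^*=\{p\in S: p\nmid W\}.
\]
By Lemma 2 and Chebyshev's estimate, $\ln W\ll H$ and $|S\setminus S^*|\leq150|\mathcal E|\leq H^{o(1)}$. If $v_p$ denotes the $p$-adic valuation, then for $1\leq j\leq H$
\begin{equation}\label{val}
v_p(W)\geq v_p(j)+1\ \text{ for all }p\mid W,\qquad v_2(W)\geq v_2(j)+3.
\end{equation}
For $p\in S^*$ let $B_p=\lfloor p/(100H)\rfloor$ and
\[
F_p(n)=\frac1{B_p}\Bigl|\sum_{u=0}^{B_p-1}e(un/p)\Bigr|^2=\sum_{|u|<B_p}\Bigl(1-\frac{|u|}{B_p}\Bigr)e(un/p).
\]
Our weight is
\[
w(n)=W\cdot\mathbf 1_{W\mid n}\prod_{p\in S^*}F_p(n).
\]
It is non-negative, has period $Q=W\prod_{p\in S^*}p$, and has mean value $1$. For a set $\mathcal A$ of integers we write
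\[
\mu(\mathcal A)=\frac1x\sum_{n\in I\cap\mathcal A}w(n).
\]

Expanding all factors, we get $w(n)=\sum_{\xi\in\Gamma}\widehat w(\xi)e(n\xi)$ with $\widehat w(\xi)\geq0$. Here $\Gamma$ consists of the numbers
\[
\xi=\frac uW+\sum_{p\in S^*}\frac{u_p}p,\qquad 0\leq u<W,\quad |u_p|<B_p.
\]
Since $B_p\leq e^{\sqrt L}$, it follows from \eqref{sizes} and \eqref{S} that
\begin{equation}\label{l1}
\max_n w(n)=\sum_{\xi\in\Gamma}\widehat w(\xi)=W\prod_{p\in S^*}B_p=R^{o(1)}.
\end{equation}
Moreover, for every $\xi\in\Gamma$ and every positive integer $q\leq R^{1/2}$,
\begin{equation}\label{dio}
\text{either}\quad q\xi\in\mathbb Z\quad\text{or}\quad\|q\xi\|\geq R^{-7}.
\end{equation}
To see this, let $m$ be an integer nearest to $q\xi$ and apply Lemma 1 to $\beta=m/q-u/W$, whose denominator is at most $qW\leq R$.

For $1\leq j\leq H$ and $p\in S^*$ set $\lambda_p(j)=F_p(j)/p$. We have $B_p\cos(2\pi/100)\leq F_p(j)\leq B_p$, so that
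\begin{equation}\label{lam}
\frac{0.99}{100H}\leq\lambda_p(j)\leq\frac1{100H},\qquad 49L\leq\sum_{p\in S^*}\lambda_p(j)\leq51L.
\end{equation}
If $c\leq H^{150}$ is squarefree and $c\notin\mathcal E$, then replacing each $\lambda_p(j)$ by $1/(100H)$ shows that
\begin{equation}\label{char}
\left|\sum_{p\in S^*}\lambda_p(j)\leg{-c}p\right|\leq(0.02+o(1))\frac{|S|}{100H}\leq1.1L.
\end{equation}

The period $Q$ is far larger than $x$. The next two lemmas show that averages over $I$ nevertheless agree with averages over a full period.

\begin{lemma}
Let $1\leq j\leq H$.

\textup{(i)} For $d\leq R^{1/2}$ we have
\[
\mu(\{n: d\mid n-j\})=\rho(d,j)+O(R^{-30}),
\]
where $\rho(d,j)$ is the mean value of the periodic function $w(n)\mathbf 1_{d\mid n-j}$. In particular, $\mu(\mathbb Z)=1+o(1)$.

\textup{(ii)} For $T\subset S^*$ and $0\leq t\leq1$ we have
\[
\frac1x\sum_{n\in I}w(n)\prod_{p\in T}(1-t\mathbf 1_{p\mid n-j})\leq\exp\Bigl(-t\sum_{p\in T}\lambda_p(j)\Bigr)+O(H^{-1000}).
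\]
\end{lemma}

\begin{proof}
Let $\xi\in\Gamma$ and consider the sum of $e(n\xi)$ over $n\in I$ with $n\equiv j\pmod d$. If $d\xi\in\mathbb Z$, it equals $e(j\xi)x/d+O(H)$. Otherwise it is $O(R^7)$ by \eqref{dio}. In both cases it differs by $O(R^7)$ from $x$ times the mean value of $e(n\xi)\mathbf 1_{d\mid n-j}$. Summing over $\xi$ and using \eqref{sizes} and \eqref{l1}, we get (i).

For (ii), let $m$ be the least even integer with $m\geq1000L$. If $s_l$ are the elementary symmetric functions of numbers $t_p\in[0,1]$, $p\in T$, then Bonferroni's inequalities give
\[
\prod_{p\in T}(1-t_p)\leq\sum_{l=0}^m(-1)^ls_l\leq\prod_{p\in T}(1-t_p)+s_{m+1}.
\]
Apply the first inequality with $t_p=t\mathbf 1_{p\mid n-j}$. This produces $\exp(O(L^2))=R^{o(1)}$ terms $(-t)^{\omega(d)}\mathbf 1_{d\mid n-j}$, where $d\leq H^{2m}\leq R^{1/2}$ is a product of distinct primes of $T$. For such $d$ we have $\rho(d,j)=\prod_{p\mid d}\lambda_p(j)$. By (i), the left side of (ii) is therefore at most $\sum_{l\leq m}(-1)^ls_l+O(R^{-29})$, where now $t_p=t\lambda_p(j)$. It remains to apply the second inequality and to note that, by \eqref{lam},
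\[
s_{m+1}\leq\frac{(51L)^{m+1}}{(m+1)!}\leq\left(\frac{51eL}{m+1}\right)^{m+1}\leq e^{-m}\leq H^{-1000}.\qedhere
\]
\end{proof}

For squarefree positive integers $a,b$ and $1\leq j\leq H$, let $\mathcal A(a,b,j)$ be the set of numbers $a^3y^2+b^3z^2+j$ with integers $y,z\geq1$. Put
\[
\sigma(a,b,j)=\frac1{Q^2}\sum_{y,z\bmod Q}w(a^3y^2+b^3z^2+j).
\]

\begin{lemma}
If $ab\leq R^{1/10}$, then
\[
\mu(\mathcal A(a,b,j))\ll\frac{\sigma(a,b,j)+R^{-1/25}}{(ab)^{3/2}}.
\]
\end{lemma}

\begin{proof}
Let $Y_a=\lfloor\sqrt{2x/a^3}\rfloor$, so that $Y_a\geq R^{19}$. We claim that for $\xi\in\Gamma$ and $\gamma=a^3\xi$
\begin{equation}\label{weyl}
\frac1{Y_a}\sum_{y=1}^{Y_a}e(\gamma y^2)=\frac1Q\sum_{y\bmod Q}e(\gamma y^2)+O(R^{-1/20}).
\end{equation}
Let $q$ be the denominator of $\gamma$, which divides $Q$, and let $U=\lfloor R^{1/10}\rfloor$. If $q\leq2U$, then \eqref{weyl} follows from periodicity.

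Suppose that $q>2U$. The main term on the right is a normalized Gauss sum, of absolute value at most $\sqrt{2/q}\leq U^{-1/2}$. For $1\leq h\leq U$ we have $2h\gamma\notin\mathbb Z$ and $2ha^3\leq R^{1/2}$, so $\|2h\gamma\|\geq R^{-7}$ by \eqref{dio}. Van der Corput's inequality gives
\[
\Bigl|\sum_{y=1}^{Y_a}e(\gamma y^2)\Bigr|^2\ll\frac{Y_a^2}U+\frac{Y_a}U\sum_{h=1}^U\Bigl|\sum_{y=1}^{Y_a-h}e(2h\gamma y)\Bigr|\ll\frac{Y_a^2}U+Y_aR^7\ll\frac{Y_a^2}{U}.
\]
So both averages are $O(R^{-1/20})$, and \eqref{weyl} follows. The same holds with $b$ in place of $a$.

Since $w\geq0$, we have
\[
\mu(\mathcal A(a,b,j))\leq\frac1x\sum_{y=1}^{Y_a}\sum_{z=1}^{Y_b}w(a^3y^2+b^3z^2+j).
\]
After expanding $w$, the double sum factorizes for each $\xi$. By \eqref{weyl} and \eqref{l1}, the right side equals
\[
\frac{Y_aY_b}x\left(\sigma(a,b,j)+O(R^{-1/20+o(1)})\right).
\]
As $Y_aY_b\leq2x(ab)^{-3/2}$, the lemma is proved.
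\end{proof}

\begin{lemma}
For all squarefree $a,b$ and $1\leq j\leq H$ we have
\[
\sigma(a,b,j)\leq H^{1+o(1)}\,8^{\omega(ab)}\gcd(a,b)\exp\left(\sum_{p\in S^*}\lambda_p(j)\leg{-ab}p\right).
\]
\end{lemma}

\begin{proof}
Write $f(y,z)=a^3y^2+b^3z^2$. By the Chinese Remainder Theorem, $\sigma(a,b,j)=\prod_{p\mid Q}\sigma_p$, where
\[
\sigma_p=\frac1{p^2}\sum_{y,z\bmod p}F_p(f(y,z)+j)\qquad\text{for }p\in S^*,
\]
\[
\sigma_p=p^{-\nu}\,|\{(y,z)\bmod p^\nu: f(y,z)\equiv-j\!\!\pmod{p^\nu}\}|\qquad\text{for }p^\nu\parallel W.
\]
We use the standard fact that for $p\nmid2ab$ the congruence $f(y,z)\equiv u\pmod p$ has
\begin{equation}\label{conic}
p-\leg{-ab}p+p\leg{-ab}p\mathbf 1_{p\mid u}
\end{equation}
solutions.

Let $p\in S^*$. If $p\nmid ab$, then \eqref{conic} and $\sum_{u\bmod p}F_p(u)=p$ give
\[
\sigma_p=1+\leg{-ab}p\Bigl(\lambda_p(j)-\frac1p\Bigr)\leq\exp\left(\lambda_p(j)\leg{-ab}p+\frac1p\right).
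\]
If $p$ divides exactly one of $a,b$, then $f$ takes each value modulo $p$ at most $2p$ times, so $\sigma_p\leq2$. If $p$ divides both, then $\sigma_p=F_p(j)\leq p$.

Now let $p^\nu\parallel W$. If $p\nmid2abj$, then \eqref{conic} and Hensel's lemma give $\sigma_p\leq1+1/p$. For the remaining primes we show that $\sigma_p\leq8p^v$, where $v=v_p(j)$. Recall that $v<\nu$ by \eqref{val}. In any solution, at least one of the terms $a^3y^2$, $b^3z^2$ is not divisible by $p^{v+1}$; suppose it is the first. Once $z$ is fixed, $y$ satisfies a congruence $a^3y^2\equiv u\pmod{p^\nu}$ with $v'=v_p(u)\leq v$. This determines $v_p(y)$. It also leaves at most four possibilities for $y/p^{v_p(y)}$ modulo $p^{\nu-v'}$, because a unit has at most four square roots modulo a prime power. Hence there are at most $4p^v$ values of $y$ modulo $p^\nu$. The second term is treated in the same way, so $\sigma_p\leq8p^v$.

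Multiplying these bounds and using \eqref{S}, we obtain the lemma, since
\[
j\cdot8^{\omega(2j)}\prod_{p\mid W}(1+1/p)\leq H^{1+o(1)}.\qedhere
\]
\end{proof}

With these lemmas in hand we can prove the main result.

\begin{proof}[Proof of Theorem 2]
Since $\mu(\mathbb Z)=1+o(1)$, it suffices to show that the set of $n$ such that $n-j\in\mathcal V$ for some $1\leq j\leq H$ has $\mu$-measure $o(1)$. We may assume that $W\mid n$, as otherwise $w(n)=0$.

We first discard two small sets. By \eqref{l1}, the $n$ for which some $n-j$ is itself squareful have measure $O(HR^{o(1)}x^{-1/2})=o(1)$. Next, let $H<p\leq H^{150}$ be a prime. The quantity $\rho(p^2,j)$ equals $0$ if $p\mid W$, equals $\lambda_p(j)/p$ if $p\in S^*$, and equals $p^{-2}$ otherwise. By Lemma 3(i), \eqref{S} and \eqref{lam}, the $n$ for which some $n-j$ is divisible by the square of such a prime have measure
\[
\ll\sum_{p\in S}\frac1p+H\sum_{p>H}\frac1{p^2}+H^{151}R^{-30}\ll\frac1L.
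\]
We may therefore assume that
\begin{equation}\label{sq}
p^2\nmid n-j\qquad\text{for all }1\leq j\leq H\text{ and all primes }H<p\leq H^{150}.
\end{equation}

It remains to consider the representations
\[
n-j=a^3y^2+b^3z^2
\]
with squarefree $a,b$ and $y,z\geq1$. Put $g=\gcd(a,b)$ and $c=ab/g^2$, so that $c$ is squarefree. We distinguish five cases.

\emph{Case 1: $ab\leq H^{150}$ and $c\in\mathcal E$.} We show that there are no such representations. Since $g^2\mid n-j$, condition \eqref{sq} implies that all prime factors of $g$ are at most $H$. Also $c\mid W$, so every prime factor of $2abj$ divides $W$. Consider the ternary form
\[
aX^2+bY^2+jZ^2.
\]
If $p\nmid W$, then $p$ is odd and the coefficients are $p$-adic units, so the form has a non-trivial zero over $\mathbb Q_p$. If $p\mid W$, then by \eqref{val} the number $1-n/j$ lies in $1+p\mathbb Z_p$, and in $1+8\mathbb Z_2$ when $p=2$. Hence $1-n/j=\tau^2$ for some $\tau\in\mathbb Z_p^\times$, and $(ay,bz,\tau)$ is a non-trivial zero over $\mathbb Q_p$. On the other hand, the form is positive definite. Thus the Hilbert symbol $(-aj,-bj)$ equals $1$ at every finite place and $-1$ at the real place. This contradicts the product formula \cite[Ch.~III]{Ser}.

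\emph{Case 2: $ab\leq H^{20}$ and $c\notin\mathcal E$.} Let $T_c$ be the set of $p\in S^*$ with $\leg{-c}p=-1$. Suppose that some $p\in T_c$ divides $n-j$. As $p\nmid c$, either $p\mid g$ or $p\nmid ab$, and in the latter case $p$ must divide both $y$ and $z$. Either way $p^2\mid n-j$, contrary to \eqref{sq}. So $n-j$ has no prime factor in $T_c$.

At most $20$ primes of $S^*$ divide $c$. Hence \eqref{lam} and \eqref{char} give
\[
\sum_{p\in T_c}\lambda_p(j)\geq\frac{49L-1.1L}2-O(1/H)\geq23L.
\]
By Lemma 3(ii) with $t=1$, each pair $(c,j)$ contributes a set of measure $O(H^{-23})$. There are at most $H^{21}$ pairs, so the total is $O(H^{-2})$.

In the remaining cases we use the following bound, in which $a$ and $b$ run over squarefree numbers:
\begin{equation}\label{tail}
\sum_{ab>D}\frac{8^{\omega(ab)}\gcd(a,b)}{(ab)^{3/2}}\leq D^{-2/5}\prod_p\left(1+\frac{16}{p^{11/10}}+\frac8{p^{6/5}}\right)\ll D^{-2/5}.
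\end{equation}

\emph{Case 3: $H^{20}<ab\leq H^{150}$ and $c\notin\mathcal E$.} We have $\leg{-ab}p=\leg{-c}p$ for all but $O(1)$ primes $p\in S^*$. By \eqref{char}, the exponential factor in Lemma 5 is $O(H^{1.1})$. Lemmas 4 and 5 and \eqref{tail} show that the total measure, summed over all $a,b,j$, is
\[
\ll H\cdot H^{1+o(1)}\cdot H^{1.1}\cdot H^{-8}=o(1).
\]

\emph{Case 4: $H^{150}<ab\leq R^{1/10}$.} By \eqref{lam}, the exponential factor in Lemma 5 is at most $H^{51}$. The same argument bounds the total measure by
\[
\ll H\cdot H^{1+o(1)}\cdot H^{51}\cdot H^{-60}=o(1).
\]

\emph{Case 5: $ab>R^{1/10}$.} The set $\mathcal A(a,b,j)$ has at most $2x(ab)^{-3/2}$ elements in $I$. By \eqref{l1} and \eqref{tail}, the total measure is at most $HR^{o(1)}R^{-1/25}=o(1)$.

Consequently there is $n\in I$ for which the $H$ consecutive integers $n-H,\ldots,n-1$ all lie in $[x,2x]$ and outside $\mathcal V$. This is the second assertion of the theorem, and the first follows on replacing $x$ by $x/2$.
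\end{proof}

\section{Proof of Theorem 3}

We keep the notation of Section 2. Let $Z_j(n)$ be the number of primes of $S^*$ that divide $n-j$. Lemma 3(ii) with $T=S^*$ and $t=1-e^{-1}$, together with \eqref{lam}, gives
\[
\frac1x\sum_{n\in I}w(n)e^{-Z_j(n)}\ll e^{-49(1-e^{-1})L}\leq H^{-30}.
\]
Hence the set of $n$ with $Z_j(n)\leq20L$ has measure $O(H^{-10})$. Summing over $1\leq j\leq H$ and recalling that $\mu(\mathbb Z)=1+o(1)$, we find $n\in I$ such that
\[
\omega(n-j)>20L>10\ln\ln(2x)\qquad\text{for all }1\leq j\leq H.
\]
This proves Theorem 3. \qed

\end{document}
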